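# On Semi-Discrete Chains Admitting an $x$-Integral but No $n$-Integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** The existence of $x$-integrals is investigated for differential-difference equations $t_{1x}=f(x,t,t_1,t_x)$, with no restriction on the form of $f$ or on the order of the integral. We prove that a chain with a nontrivial $x$-integral is either Darboux integrable or point equivalent to a member of one of five explicit families. For each family we give an $x$-integral of least order and determine which members also have an $n$-integral. This yields the complete list of chains that have an $x$-integral but no $n$-integral. All of them are linear in $t_x$. For each $N\ge4$, up to equivalence, exactly two of them have an $x$-integral of least order $N$.

## 1 Introduction

The subject of this article is the semi-discrete chain
$$t_{1x}=f(x,t,t_1,t_x),\qquad \frac{\partial f}{\partial t_x}\neq0,\tag{1}$$
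for a function $t=t(n,x)$ of an integer $n$ and a continuous variable $x$. We write $D$ for the shift $n\mapsto n+1$ and $D_x$ for the total derivative, and put $t_j=D^jt$, $t_{[m]}=D_x^mt$. The dynamical variables $t_j$, $j\in\mathbb Z$, and $t_{[m]}$, $m\ge1$, are independent. Mixed derivatives are eliminated by means of (1).

We follow the usual conventions of classification theory. Functions are complex and locally analytic, and they are considered near generic points. A branch of a primitive or of an implicit function, once chosen, is used at all sites. For functions, $\ne0$ means "not identically zero". Two chains are *equivalent* if they are related by an invertible point transformation $\tilde x=X(x)$, $\tilde t=T(x,t)$.

**Definition** (see [1], [4]). Let $F$ and $I$ depend on $x$ and finitely many dynamical variables. We call $F$ a nontrivial $x$-integral if $D_xF=0$ and $F$ is not constant. We call $I$ a nontrivial $n$-integral if $DI=I$ and $I$ is not a function of $x$ alone. A chain having both is Darboux integrable.

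Below all integrals are nontrivial. An $n$-integral contains no shifts of $t$, and an $x$-integral contains no derivatives [5]. After a shift, an $x$-integral becomes $F(x,t,\dots,t_N)$ with $F_tF_{t_N}\ne0$. The number $N\geq1$ is its *order*. The least order of an $x$-integral will be called the order of the chain.

For hyperbolic partial differential equations, Darboux integrability is a classical topic, surveyed in [2]. Its semi-discrete version was studied by Adler and Startsev [1], and characteristic Lie algebras were applied to it in [3], [4]. In particular, an $x$-integral exists exactly when the characteristic algebra $L_x$ is finite dimensional. Using this criterion, Habibullin, Zheltukhina and Pekcan [4] proved that $t_{1x}=t_x+d(t,t_1)$ has an $x$-integral precisely when $d$ is one of the functions
$$A(\tau),\quad c_0\tau t+c_2\tau^2+c_3\tau,\quad A(\tau)e^{\lambda t},\quad c_4(e^{\lambda t_1}-e^{\lambda t})+c_5(e^{-\lambda t_1}-e^{-\lambda t}),\tag{2}$$
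where $\tau=t-t_1$ and $c_0,\lambda\neq0$. In [5] they selected the Darboux integrable chains from this list.

For general $f$, canonical forms of integrals were found in [6]. The further results known to us bound the order in advance. Zheltukhin and Zheltukhina [7], [8] gave conditions for $\dim L_x$ to be four or five. Startsev [9] classified the Darboux integrable chains with a first order integral, and those with a second order integral and a non-point invertible transformation.

We allow arbitrary $f$ and arbitrary order. Our main result is the following.

**Theorem 1.** *Chain (1) admits an $x$-integral if and only if it is Darboux integrable or is equivalent to one of the following chains:*

**(I)** $D_xF(x,t,t_1)=0$, *where $F$ is arbitrary with $F_tF_{t_1}\ne0$;*

**(II)** $D_xu=t$, *where $u=u(x,t,t_1)$ is defined by $t_1=U_x+tU_u$, and $U(x,u)$ is arbitrary with $U_u$ nonconstant;*

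**(III)** $D_xs=s(t_1-\beta s)$, *where $s=s(t,t_1)$ is a nonzero root of*
$$(s+\epsilon)t-st_1=\alpha(s+\epsilon)^2-\beta s^2,\tag{3}$$
*with constants $\alpha\neq\beta$ and $\epsilon\in\{0,1\}$;*

**(IV)** $t_{1x}=xt_x+kt$, $\quad k=3,4,\dots$;

**(V)** $\dfrac{t_{1x}}{t_1}=\dfrac{t_x}{t+k}+t-t_1+1$, $\quad k=2,3,\dots$.

*These chains have orders $1$, $2$, $3$, $k$, $k+1$ respectively. The following are $x$-integrals of these orders:*

i) $F(x,t,t_1)$;

ii) $F=u_1-U(x,u)$;

iii) $\displaystyle F=\epsilon x+\int^{z_1}\frac{d\zeta}{\alpha-\beta\zeta}-\int^{z}\frac{d\zeta}{\zeta(\alpha-\beta\zeta)}$, *where* $z=\dfrac{s}{s_1+\epsilon}$;

iv) $F=(D-x)^kt$;

v) $F=e^xq\,\dfrac{DS}{S}$, *where* $q=\dfrac{t+k}{t_1}$ *and* $\displaystyle S=1+\sum_{j=1}^k(-1)^j\binom kj\,qq_1\cdots q_{j-1}$.

The next theorem describes the overlap of the two alternatives.

**Theorem 2.** *Among the chains (I)–(V), exactly the following ones admit an $n$-integral.*

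*(a) Chains (I) for which, in some variable $y=T(x,t)$, the equation $F=c$ takes one of the forms*
$$y_1=\frac{\kappa_1y+\kappa_2}{\kappa_3y+\kappa_4},\qquad y_1=\kappa_0y+\sum_{i=1}^m\kappa_i\phi_i(x),\tag{4}$$
*where the $\kappa_i$ depend on $c$ only.*

*(b) Chains (II) for which the map $u\mapsto U(x,u)$ is a Möbius transformation with constant coefficients in a variable $y=u+h(x)$ or $y=e^{\gamma u+h(x)}$, with constant $\gamma\ne0$.*

*(c) Chain (III) with $\epsilon=0$, $\beta=-\alpha$, that is, $t_{1x}=t_x+\frac12(t_1^2-t^2)$.*

Removing (a)–(c) from (I)–(V) gives the complete list of chains (1) with an $x$-integral and no $n$-integral. Items (a) and (b) concern the classes considered in [9], and we prove them for completeness. The Darboux integrable chains outside (I)–(V) are not enumerated here.

The four functions (2) enter this picture as follows.

- The first gives a chain (I).
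- The second gives (III) with $\epsilon=0$, $\alpha=c_2$, $\beta=c_0+c_2$, in the variable $-c_0t-c_3$.
- The third, for $A\ne0$, gives (II) with $U=U(u)$, in the variable $e^{\lambda t}$.
- The fourth gives a Darboux integrable chain, with $I=t_x-c_4e^{\lambda t}-c_5e^{-\lambda t}$.

The plan of the article is as follows. In Section 2 we show that a chain with an $x$-integral and no $n$-integral is linear in $t_x$. Section 3 reduces such a chain to one of order one by invertible substitutions. In Sections 4 and 5 we find all the ways of reversing this process. Theorem 2 is proved in Section 6, and the proof of Theorem 1 is completed in Section 7.

## 2 The first necessary condition

Let chain (1) have order $N$, with $x$-integral $F(x,t,\dots,t_N)$. Let $\mathbf F$ be the field of quotients of analytic functions of $x$ and finitely many dynamical variables. Let $\delta$ be the exterior differential with $x$ held fixed. The operators $D$ and $D_x$ extend to differential forms, the first as an automorphism and the second as a derivation. They commute with each other and with $\delta$.

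The ideal generated by the forms $\delta(D^jF)$, $j\in\mathbb Z$, is invariant under $\delta$, $D^{\pm1}$ and $D_x$. **In this section all forms are taken modulo this ideal.** Since $F_tF_{t_N}\ne0$, the resulting $\mathbf F$-space $\Omega$ of 1-forms has the basis
$$\delta t,\ \dots,\ \delta t_{N-1},\ \delta t_{[1]},\ \delta t_{[2]},\ \dots$$

Let $H_N$ be the span of the first $N$ of these forms. It contains every $\delta t_j$, so $DH_N=H_N$. Put
$$H_{N+1}=H_N+\mathbf F\,\delta t_x,\qquad H_{k-1}=\{\omega\in H_k:\ D_x\omega\in H_k\},\quad 1\le k\le N.$$
All $H_k$ are $D$-invariant subspaces. This flag is borrowed from control theory, where it gives the infinitesimal Brunovský form [12].

**Lemma 1.** *We have $\dim H_k=k$ for $0\le k\le N$. If $\theta$ spans $H_1$, then the forms $\theta_{[j]}=D_x^j\theta$, $j\ge0$, are a basis of $\Omega$, and the first $k$ of them span $H_k$.*

**Proof.** By definition, $D_x$ induces injective $\mathbf F$-linear maps
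$$H_k/H_{k-1}\to H_{k+1}/H_k,\qquad 1\le k\le N.\tag{5}$$
So each quotient has dimension at most one. To obtain $\dim H_k=k$, it suffices to exclude the case $H_{k-1}=H_k\ne0$.

Suppose this case occurs, so that $D_xH_k\subset H_k$. The construction of the flag involves only functions of $x,t,\dots,t_{N-1}$ and the $t_{[m]}$. Hence $H_k$ has a basis
$$\omega_i=\delta t_i+\sum_{j\notin M}c_{ij}\,\delta t_j,\qquad i\in M,$$
with coefficients of this kind. Here all indices lie in $\{0,\dots,N-1\}$ and $M$ has $k$ elements.

Write $D_x\omega_i=\sum_{l\in M}\mu_{il}\omega_l$. The coefficients of $\delta t_l$, $l\in M$, determine the $\mu_{il}$. The coefficients of $\delta t_j$, $j\notin M$, then express each $D_xc_{ij}$ as a polynomial in the $c$'s, with coefficients depending on $x,t,\dots,t_{N-1},t_x$. If $t_{[m]}$, $m\ge1$, were the highest derivative occurring in the $c$'s, then some $D_xc_{ij}$ would contain $t_{[m+1]}$, which is impossible. Thus the $c_{ij}$ contain no derivatives.

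On the space of the variables $x,t,\dots,t_{N-1}$, let $\Delta$ be the distribution annihilated by $dx$ and all $\omega_i$. Its rank is $N-k$. For constant $p$, consider the vector fields
$$K_p=\frac{\partial}{\partial x}+\sum_{j=0}^{N-1}(D_xt_j)\big|_{t_x=p}\,\frac{\partial}{\partial t_j}.$$
The coefficient of $\delta t_x$ in $D_x\omega_i$ vanishes, and at $t_x=p$ it equals $\omega_i(\partial K_p/\partial p)$. Therefore $K_p-K_{p'}\in\Delta$. For $Z\in\Delta$ we also have
$$\omega_i([K_p,Z])=-(D_x\omega_i)(Z)\big|_{t_x=p}=0,$$
so $[K_p,\Delta]\subset\Delta$.

It follows that all multiple commutators of the fields $K_p$ lie in $\Delta$. The Lie algebra generated by these fields therefore has rank at most $N-k+1\le N$, on a space of dimension $N+1$. By the Frobenius theorem, the fields $K_p$ have a common nonconstant first integral. It is an $x$-integral depending only on $x,t,\dots,t_{N-1}$, contrary to the choice of $N$.

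So $\dim H_k=k$, and (5) gives $\theta_{[j]}\in H_{j+1}\setminus H_j$ for $0\le j\le N$. In particular, $\theta_{[N]}\equiv\lambda\,\delta t_x$ modulo $H_N$ with $\lambda\ne0$. Then $\theta_{[N+m]}$ equals $\lambda\,\delta t_{[m+1]}$ plus a combination of the preceding basis forms. $\Box$

The next lemma is a dual form of a fact going back to Ritt [13] and Kirillov [14]: a local Lie bracket on scalar functions has order at most one. We give a direct proof.

**Lemma 2.** *Let $\vartheta$ span $H_1$, and suppose that all coefficients in*
$$\delta\vartheta=\sum_{i<j}C_{ij}\,\vartheta_{[i]}\wedge\vartheta_{[j]}\tag{6}$$
*depend on $x$ only. Then $\delta\vartheta\wedge\vartheta=0$.*

**Proof.** Put $\omega=\delta\vartheta$. Let $\iota_j$ be the contraction that sends $\vartheta_{[j]}$ to $1$ and the other basis forms to $0$. Then $\iota_jD_x=D_x\iota_j+\iota_{j-1}$, where $\iota_{-1}=0$. Put $\eta_j=\iota_j\omega$.

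If $\omega\wedge\vartheta\neq0$, the largest $k$ with $\eta_k\neq0$ satisfies $k\ge2$. Since $\delta C_{ij}=0$ and $\delta\vartheta_{[j]}=D_x^j\omega$, we have
$$0=\delta\omega=\sum_{j=0}^kD_x^j\omega\wedge\eta_j.$$
Apply $\iota_{2k-1}$ to this identity. It annihilates every $\eta_j$, because $2k-1>k$. Furthermore,
$$\iota_{2k-1}D_x^j\omega=\sum_{l=0}^j\binom jl D_x^{j-l}\eta_{2k-1-l}.$$
This sum is $0$ for $j\le k-2$. It equals $\eta_k$ for $j=k-1$, and $kD_x\eta_k+\eta_{k-1}$ for $j=k$. Consequently,
$$0=\eta_k\wedge\eta_{k-1}+(kD_x\eta_k+\eta_{k-1})\wedge\eta_k=k\,D_x\eta_k\wedge\eta_k.$$
This is impossible, since $D_x\eta_k$ contains a basis form of higher index than any in $\eta_k$. $\Box$

**Lemma 3.** *If the chain has no $n$-integral, then $\delta\theta\wedge\theta=0$.*

**Proof.** Suppose $\delta\theta\wedge\theta\ne0$. Modulo $\theta$, write
$$\delta\theta\equiv\sum_{1\le i<j}b_{ij}\,\theta_{[i]}\wedge\theta_{[j]}.$$
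Among the nonzero coefficients, take those with the largest $j$. Let $b=b_{ij}$ be the one of these with the largest $i$.

Since $DH_1=H_1$, we have $D\theta=\kappa\theta$ with $\kappa\neq0$. Hence $D\theta_{[l]}$ equals $\kappa\theta_{[l]}$ plus terms of lower index. Also $D(\delta\theta)=\delta(\kappa\theta)\equiv\kappa\,\delta\theta$. The coefficient of $\theta_{[i]}\wedge\theta_{[j]}$ in this congruence gives $\kappa^2Db=\kappa b$.

Thus $\vartheta=b\theta$ is shift invariant, and so are all $\vartheta_{[l]}$ and $\delta\vartheta$. The coefficients in (6) therefore satisfy $DC_{ij}=C_{ij}$. As there is no $n$-integral, they depend on $x$ only. Lemma 2 now gives $0=\delta\vartheta\wedge\vartheta=b^2\,\delta\theta\wedge\theta$, a contradiction. $\Box$

**Theorem 3.** *If chain (1) has an $x$-integral and no $n$-integral, then $f_{t_xt_x}=0$.*

**Proof.** By Lemma 3, $\delta\theta=\theta\wedge\eta$ for some 1-form $\eta$. Hence $\delta\theta_{[j]}=D_x^j(\theta\wedge\eta)$ lies in the ideal generated by $\theta,\dots,\theta_{[j]}$. So the ideal generated by $H_{N-1}$ is closed under $\delta$.

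The form $\omega=\delta t_1-f_{t_x}\delta t$ belongs to $H_{N-1}$, since $D_x\omega$ does not contain $\delta t_x$. Modulo this ideal,
$$0\equiv\delta\omega\equiv-f_{t_xt_x}\,\delta t_x\wedge\delta t.$$
But $\delta t\in H_N\setminus H_{N-1}$ and $\delta t_x\notin H_N$. Therefore $f_{t_xt_x}=0$. $\Box$

## 3 Reduction and lift

We use the known non-point invertible transformations of Yamilov [10] and Startsev [11], and derive the properties that we need. Consider a chain
$$t_{1x}=a(x,t,t_1)t_x+b(x,t,t_1),\qquad a\ne0.\tag{7}$$
Choose $\psi(x,t,t_1)$ with $\psi_t+a\psi_{t_1}=0$ and $\psi_{t_1}\ne0$. Then $\chi=D_x\psi=\psi_x+b\psi_{t_1}$ does not depend on $t_x$. Put $J=\psi_t\chi_{t_1}-\psi_{t_1}\chi_t$.

If $J\ne0$, the equations $s=\psi$, $s_x=\chi$ can be solved as
$$t=P(x,s,s_x),\qquad t_1=Q(x,s,s_x).\tag{8}$$
Here $P_{s_x}=-\psi_{t_1}/J\ne0$ and $Q_{s_x}=\psi_t/J\ne0$. Hence
$$P(x,s_1,s_{1x})=Q(x,s,s_x),\qquad P_{s_x}Q_{s_x}\neq0,\tag{9}$$
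is again a chain of the form (1). We call (9) the *reduction* of (7), and (7) a *lift* of (9).

Conversely, suppose a chain is written as (9), with $P$ and $Q$ independent as functions of $s,s_x$. Inverting (8) gives $s=\psi$, $s_x=\chi$, and the chain $D_x\psi=\chi$ is a lift of it. Lifts of equivalent chains correspond to each other, since one only has to rewrite $P$ and $Q$ in the new variables.

**Lemma 4.** *Chain (7) has order one if and only if $J=0$. If $J\neq0$, it has order $N$ if and only if its reduction has order $N-1$. In that case it has an $n$-integral if and only if its reduction has one.*

**Proof.** If $J=0$, then $\chi=h(x,\psi)$. A first integral of the equation $s_x=h(x,s)$ gives an $x$-integral of order one. Conversely, an $x$-integral $F(x,t,t_1)$ satisfies $F_t+aF_{t_1}=0$. So $F=G(x,\psi)$ and $\chi=-G_x/G_\psi$, whence $J=0$.

Let $J\neq0$. The change of dynamical variables $s_j=D^j\psi$, $s_{[m+1]}=D_x^m\chi$ commutes with $D$ and $D_x$. It is invertible: $t,t_1$ are found from (8), the other $t_j$ successively from the $s_j$, and the derivatives from
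$$s_{[m+1]}=-(J/\psi_{t_1})\,t_{[m]}+\dots,\qquad m\ge1.$$
Thus the integrals of the two chains correspond to each other. An $x$-integral with extreme arguments $s$ and $s_m$ turns into one with extreme arguments $t$ and $t_{m+1}$. $\Box$

**Lemma 5.** *Let a chain $s_{1x}=g(x,s,s_1,s_x)$ have a representation (9). Then $g_s/g_{s_x}$ does not depend on $s_1$. Any other representation is obtained by replacing $P,Q$ with $T(x,P),T(x,Q)$. In particular, a lift is unique up to equivalence, and there is no lift if $P=Q$.*

**Proof.** Differentiating $P(x,s_1,g)=Q$ with respect to $s$ and $s_x$ gives $g_s/g_{s_x}=Q_s/Q_{s_x}$. For another pair $\tilde P,\tilde Q$ this ratio is the same. So $\tilde Q=T(x,Q)$, and $\tilde P=D^{-1}\tilde Q=T(x,P)$. $\Box$

For chain (7), Lemma 5 gives the following necessary conditions for a lift to exist:
$$(\ln a)_{tt_1}=0,\qquad (b_t/a)_{t_1}=0.\tag{10}$$

Theorem 3 and Lemma 4, applied repeatedly, give the following statement.

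**Corollary.** *A chain of order $N$ with no $n$-integral is obtained from a chain (I) by $N-1$ successive lifts.*

## 4 Two infinite series

For integers $k\ge1$, consider the chains
$$\mathcal A_k:\ \ t_{1x}=xt_x+kt,\qquad\qquad \mathcal B_k:\ \ \frac{t_{1x}}{t_1}=\frac{t_x}{t+k}+t-t_1+1.$$

**Lemma 6.** *The lift of $\mathcal A_k$ is $\mathcal A_{k+1}$, and the lift of $\mathcal B_k$ is $\mathcal B_{k+1}$.*

**Proof.** Denote the unknown of the given chain by $s$. For $\mathcal A_k$, formulas (8) read $t=s_x$, $t_1=xs_x+ks$. They are invertible, and $t_{1x}=xt_x+(k+1)t$.

For $\mathcal B_k$, take
$$t=\frac{s_x}{s}+s-1,\qquad t_1=\frac{s_x}{s+k}+s.$$
Eliminating $s_x$ gives
$$\frac{t_1}{t+k+1}=\frac{s}{s+k},$$
so these formulas are invertible too. The logarithmic derivative of the last relation is
$$\frac{t_{1x}}{t_1}-\frac{t_x}{t+k+1}=(t-s+1)-(t_1-s)=t-t_1+1.\qquad\Box$$

## 5 Orders two and three

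**Lemma 7.** *Up to equivalence, the lifts of chains (I) are exactly the chains (II).*

**Proof.** A chain (I) has the form $s_{1x}=as_x+b$. If it has a lift, then $a=\mu(x,s)/\nu(x,s_1)$ by (10). In the variable $u=\int\nu(x,s)\,ds$, the chain becomes
$$u_{1x}=U_u(x,u)\,u_x+\tilde b(x,u,u_1)$$
for some $U$ with $U_u\ne0$. Now (10) gives $\tilde b_{uu_1}=0$.

Take $\psi=u_1-U$, so that $\chi=\tilde b-U_x$. By Lemma 4, $\chi=h(x,\psi)$. Then $0=\chi_{uu_1}=-U_uh_{\psi\psi}$, and therefore $D_x\psi=c_1(x)\psi+c_0(x)$. Multiplying $u$ by $\exp(-\int c_1dx)$ removes $c_1$. Adding a function of $x$ to $U$ then removes $c_0$. We arrive at
$$u_{1x}=D_xU(x,u).\tag{11}$$

This is (9) with $P=u_x$ and $Q=U_x+U_uu_x$. These functions are independent exactly when $D_xU_u\ne0$, that is, when $U_u$ is nonconstant. The lift is then (II). $\Box$

**Lemma 8.** *A chain (II) has a lift if and only if, up to equivalence, either $U=xu$, or*
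$$U=U_0(u)-\epsilon x,\qquad \xi=1/U_0'\ \text{ is nonconstant},\qquad \xi'=\alpha-\beta\xi,\tag{12}$$
*where $\epsilon\in\{0,1\}$, and $\alpha\ne\beta$ if $\epsilon=0$. For $U=xu$ the lift is $\mathcal A_3$. For (12) it is (III) if $\alpha\neq\beta$, and is equivalent to $\mathcal B_2$ if $\alpha=\beta$.*

**Proof.** Denote the unknown of (II) by $s$. Then
$$s=u_x,\qquad s_x=u_{xx},\qquad s_1=D_xU,\qquad s_{1x}=D_x^2U,$$
and we may use $u,u_x,u_{xx}$ as coordinates instead of $s,s_1,s_x$. For a function $\phi(x,u)$, put
$$Y_\phi=\phi\frac{\partial}{\partial u}+D_x\phi\,\frac{\partial}{\partial u_x}+D_x^2\phi\,\frac{\partial}{\partial u_{xx}}.$$
Let $\xi=1/U_u$. The field $Y_1$ annihilates $s$ and $s_x$, while $Y_\xi$ annihilates $s_1$ and $s_{1x}$.

If (9) holds, both fields annihilate $Q$, and so does $[Y_1,Y_\xi]=Y_{\xi_u}$. Since $Q_{u_{xx}}\ne0$, these three fields are linearly dependent:
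$$D_x\xi\cdot D_x^2\xi_u-D_x^2\xi\cdot D_x\xi_u=0.$$
Here $D_x\xi\ne0$. A function of $x,u,u_x$ annihilated by $D_x$ is constant. Integrating twice, we obtain $\xi_u=\alpha-\beta\xi$ with constant $\alpha,\beta$.

*Case 1: $\xi_u=0$.* Then $U=a(x)u+g(x)$ with $a'\neq0$. Take $a(x)$ as the new $x$, so that $U=xu+g(x)$ with a new $g$. The change $u\mapsto u-g/(1-x)$ gives $U=xu$. Chain (11) is now $\mathcal A_1$, and Lemma 6 applies.

*Case 2: $\xi_u\ne0$.* Then $\xi=\alpha/\beta+C(x)e^{-\beta u}$ with $C\neq0$, or $\beta=0$ and $\xi=\alpha u+C(x)$ with $\alpha\ne0$. In either case, adding a function of $x$ to $u$ makes $\xi$ independent of $x$. This change preserves the form (11), so $U=U_0(u)+h(x)$. If $h'\ne0$, take $-h$ as the new $x$. We obtain (12) with $\epsilon\in\{0,1\}$.

Now $s_1+\epsilon=s/\xi(u)$. The logarithmic derivative of this relation shows that chain (II) is
$$\frac{s_{1x}}{s_1+\epsilon}+\alpha(s_1+\epsilon)=\frac{s_x}{s}+\beta s.\tag{13}$$
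There are three possibilities.

- If $\alpha=\beta$ and $\epsilon=0$, then $P=Q$, and there is no lift.
- If $\alpha=\beta$ and $\epsilon=1$, then $\alpha\ne0$. The change $\tilde s=-(s+1)$, $\tilde x=-\alpha x$ turns (13) into $\mathcal B_1$, whose lift is $\mathcal B_2$.
- If $\alpha\neq\beta$, put $t=s_x/(s+\epsilon)+\alpha(s+\epsilon)$ and $t_1=s_x/s+\beta s$. Eliminating $s_x$ gives (3). So these formulas are invertible, and the lift is (III).

Every pair $\alpha\ne\beta$ occurs, since the equation $\xi'=\alpha-\beta\xi$ then has nonconstant solutions. $\Box$

**Lemma 9.** *Chains (III) have no lift.*

**Proof.** Let $\epsilon=0$. Then $s=(t_1-t)/(\beta-\alpha)$, and the chain is (7) with
$$a=1,\qquad b=\frac{(t_1-t)(\beta t-\alpha t_1)}{\beta-\alpha}.$$
Condition (10) requires $\alpha+\beta=0$. The chain is then $t_{1x}-\frac12t_1^2=t_x-\frac12t^2$. Here $P=Q$, so Lemma 5 excludes a lift.

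Let $\epsilon=1$. By (3), the coefficient $a=-s_t/s_{t_1}$ equals $(s+1)/s$. Dividing (3) by $s$ gives
$$at-t_1=\Phi(a),\qquad \Phi(a)=\frac{\alpha a^2-\beta}{a-1}.$$
Implicit differentiation yields $(\ln a)_t=-a_{t_1}=1/(\Phi'-t)$. Hence
$$(\ln a)_{tt_1}=\frac{\Phi''}{(\Phi'-t)^3}=\frac{2(\alpha-\beta)}{(a-1)^3(\Phi'-t)^3}\ne0,$$
and (10) fails. $\Box$

## 6 Chains of the list with $n$-integrals

We use Lie's classification of intransitive Lie algebras of vector fields in the complex plane (see [15]). It states that a nonzero finite dimensional Lie algebra of analytic fields $\phi(x,u)\partial_u$ is brought, near a generic point, by a change $y=T(x,u)$ to one of the forms
$$V\partial_y,\qquad V\partial_y+\mathbb C\,y\partial_y,\qquad \langle\partial_y,\ y\partial_y,\ y^2\partial_y\rangle.\tag{14}$$
Here $V\ne0$ is a finite dimensional space of functions of $x$.

**Proof of Theorem 2.**

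*Chains (I).* Denote the unknown by $u$, and solve $F=c$ as $u_1=\sigma(x,u,c)$. Then $\sigma_u\sigma_c\ne0$. Since $D_xF=0$, the condition $DI=I$ means that $I$ is invariant under the prolongation of the map $u\mapsto\sigma(x,u,c)$ for every constant $c$.

For the first formula in (4), the Schwarzian derivative of $y$ with respect to $x$ is such an invariant. For the second, take $I=D_x\ln(\mathcal Ly)$, where $\mathcal L$ is a nonzero linear differential operator annihilating all $\phi_i$.

Conversely, let $I$ be an $n$-integral. The fields $\phi(x,u)\partial_u$ whose prolongations annihilate $I$ form a Lie algebra $\mathfrak g$. It is defined by the linear equation
$$\sum_j\frac{\partial I}{\partial u_{[j]}}\,D_x^j\phi=0,$$
so it is finite dimensional by the Wronskian criterion. Each map $\sigma(x,\cdot,c)$ preserves $\mathfrak g$. Differentiating the invariance condition with respect to $c$ gives
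$$(\sigma_c/\sigma_u)\,\partial_u\in\mathfrak g.\tag{15}$$
Thus $\mathfrak g\ne0$. Pass to the variable $y$ of (14), and write $\sigma$ for the same map in this variable.

In the third case of (14), the pull-backs of the basis fields have coefficients $1/\sigma_y$, $\sigma/\sigma_y$, $\sigma^2/\sigma_y$. These form a basis of the polynomials in $y$ of degree at most two with coefficients independent of $x$. So $\sigma$ is independent of $x$ and rational in $y$, and $y$ is rational in $\sigma$. Hence $\sigma$ is a Möbius transformation.

In the first two cases, $V\partial_y$ equals $\mathfrak g$ or $[\mathfrak g,\mathfrak g]$, so $\sigma$ preserves it. Multiplication by $1/\sigma_y$ therefore maps $V$ to itself. This operator has an eigenvector, so $\sigma_y$ depends on $c$ only, and
$$\sigma=\kappa_0(c)\,y+r(x,c).$$
By (15), $r_c\in V$ for all $c$. Integration with respect to $c$ gives the second formula in (4).

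*Chains (II).* By Lemma 4 we may consider (11) instead, where $\sigma=U(x,u)+c$. Under condition (b), all these maps are Möbius in $y$, so an $n$-integral exists.

Conversely, suppose an $n$-integral exists. The image of the field (15) under $\sigma$ is $\partial_u$, so $\partial_u\in\mathfrak g$. After a constant Möbius change of $y$ in the third case of (14), or a translation by an element of $V$ in the other cases, we have
$$\partial_u=\phi(x)\partial_y\qquad\text{or}\qquad\partial_u=\gamma y\partial_y.$$
In the third case we may take $\phi=1$, and (b) follows.

In the other cases, the map $u\mapsto U$ reads $y\mapsto\kappa y+r(x)$ with constant $\kappa$. If $\partial_u=\phi\,\partial_y$, then $U_u=\kappa$, which is excluded in (II). So $y=e^{\gamma u+h(x)}$. Also $r\ne0$, since otherwise $U_u=1$. In the variable $y/r$ the map has constant coefficients, and (b) follows again.

*Chains (III)–(V).* By Lemmas 4, 6 and 8, it is enough to test condition (b). We must take $U=xu$ for (IV), the function (12) with $\alpha\ne\beta$ for (III), and the function (12) with $\alpha=\beta$, $\epsilon=1$ for (V).

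Suppose (b) holds, and put $\gamma=1$ if $y=u+h$. Then $\gamma U+h=W(\gamma u+h)$ for some function $W$ of one variable. Hence $U_u=W'(\gamma u+h)$, where $W'$ is nonconstant. In particular $U_{uu}\ne0$, which excludes (IV).

For (12), $U_u$ does not depend on $x$. So $h$ is constant, and therefore $\epsilon=0$. This excludes (V), and also (III) with $\epsilon=1$.

For the remaining chains, write the Möbius transformation as in (4), with $\kappa_1\kappa_4-\kappa_2\kappa_3=1$. If $y=u+h$, then $\xi=(\kappa_3y+\kappa_4)^2$ with $\kappa_3\ne0$. This function does not satisfy (12). If $y=e^{\gamma u+h}$, then
$$\xi=\kappa_1\kappa_3\,y+(\kappa_1\kappa_4+\kappa_2\kappa_3)+\kappa_2\kappa_4\,y^{-1},$$
and (12) gives
$$(\beta+\gamma)\kappa_1\kappa_3=0,\qquad(\beta-\gamma)\kappa_2\kappa_4=0,\qquad\alpha=\beta(\kappa_1\kappa_4+\kappa_2\kappa_3).$$
As $\gamma\ne0$, we get $\kappa_1\kappa_2\kappa_3\kappa_4=0$. Then $(\kappa_1\kappa_4+\kappa_2\kappa_3)^2=1$, so $\alpha=\pm\beta$. Since $\alpha\ne\beta$, only chain (c) remains. It has the $n$-integral $t_x-\frac12t^2$. $\Box$

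## 7 Construction of $x$-integrals

**Proof of Theorem 1.** Let a chain have order $N$ and no $n$-integral. By the Corollary, it arises from a chain (I) by $N-1$ lifts. Up to equivalence, the possibilities are as follows.

- For $N=1$ it is (I).
- For $N=2$ it is (II), by Lemma 7.
- For $N=3$ it is (III), $\mathcal A_3$ or $\mathcal B_2$, by Lemma 8.
- For $N\ge4$ it is $\mathcal A_N$ or $\mathcal B_{N-1}$, by Lemmas 5, 6 and 9.

Conversely, all these chains do arise by successive lifts from chains (I). By Lemma 4, they have $x$-integrals and their orders are as stated. It remains to verify formulas ii)–v).

Formula ii) follows from (11).

For iii), equation (13) gives $z_x/z=(s_1+\epsilon)(\alpha-\beta z)$. Hence
$$\frac{z_x}{z(\alpha-\beta z)}=s_1+\epsilon,\qquad\frac{z_x}{\alpha-\beta z}=s,$$
and $D_xF=\epsilon+s_1-(s_1+\epsilon)=0$.

For iv), write $\mathcal A_k$ as $(D-x)t_x=kt$. For every $k\geq1$,
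$$D_x(D-x)^kt=(D-x)^{k-1}\big((D-x)t_x-kt\big)=0.$$

For v), write $\mathcal B_k$ as $D_x\ln(e^xq)=t_1-t$. This is the compatibility condition of the equations $w_x=tw$, $w_1=e^xqw$. A nonzero solution of them satisfies
$$w_{1x}=e^x(w_x+kw),$$
which is $\mathcal A_k$ in the independent variable $e^x$. By iv), the quantity
$$(D-e^x)^kw=(-e^x)^k\,wS$$
does not depend on $x$. Neither does the ratio of its shift to itself, and this ratio equals $e^xq\,DS/S$. $\Box$

## 8 Conclusion

We have found all chains $t_{1x}=f(x,t,t_1,t_x)$ that possess an $x$-integral and no $n$-integral. Outside the five families of Theorem 1, finite dimensionality of $L_x$ alone is a criterion of Darboux integrability. In particular, this holds for every chain that is nonlinear in $t_x$.

The series (V) does not contain $x$ explicitly, so chains of arbitrarily high order with no $n$-integral occur already in the class $f(t,t_1,t_x)$ considered in [4]. By the Frobenius theorem, a chain of order $N$ has $\dim L_x\ge N+2$. Thus the expectation recorded in [8], that a finite dimensional $L_x$ has dimension at most five, fails for (V) with $k\ge3$.
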